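\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{Thm}[lema]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[lema]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\Bt}{\widetilde{\mathcal B}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\mT}{\mathcal T}
\newcommand{\mL}{\mathcal L}
\newcommand{\mP}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Lifting via systems of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
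We give a short, computer-free proof of the classification theorem in \emph{Lifting via cocycle deformation}, by Andruskiewitsch, Angiono, Garc\'ia Iglesias, Masuoka and Vay. The liftings and their Galois objects are built together, as quotients of a single Hopf algebra. The proof shows that, for some values of the parameters, one relation in the original statement needs an extra term, and we supply it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group, $V$ a Yetter-Drinfeld module over $\CC\Gamma$ and $\B(V)$ its Nichols algebra. A \emph{lifting} of $\B(V)$ over $\Gamma$ is a Hopf algebra $L$ such that $\gr L\simeq\B(V)\#\CC\Gamma$, where $\gr$ refers to the coradical filtration. The article \cite{A+} sets up a recursive strategy that produces liftings as cocycle deformations. It culminates in \cite[Theorem 5.20]{A+}, which determines the liftings for a braiding in row 9 of \cite[Table 1]{H}. Our purpose is to prove that theorem by elementary means.

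\subsection{The problem}
Let $\zeta\in\CC$ be a primitive ninth root of unity. Fix central elements $g_1,g_2\in\Gamma$ and characters $\chi_1,\chi_2$ of $\Gamma$ such that the numbers $q_{ij}=\chi_j(g_i)$ satisfy
\[
q_{11}=-\zeta,\qquad q_{12}q_{21}=\zeta^7,\qquad q_{22}=\zeta^3.
\]
Let $V$ have basis $x_1,x_2$, with $x_i\in V_{g_i}^{\chi_i}$. Set $\mT=T(V)\#\CC\Gamma$ and $\cH=\B(V)\#\CC\Gamma$. Thus $hx_i=\chi_i(h)x_ih$ for $h\in\Gamma$, and $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. Put
\begin{gather*}
x_{12}=x_1x_2-q_{12}x_2x_1,\qquad x_{112}=x_1x_{12}-q_{11}q_{12}x_{12}x_1,\\
x_{122}=x_{12}x_2-q_{12}q_{22}x_2x_{12},\qquad p_1=x_1x_{112}-q_{11}^2q_{12}x_{112}x_1,\\
p_2=x_1x_{122}-q_{11}q_{12}^2x_{122}x_1-\zeta^7q_{12}(1+\zeta)^{-1}x_{12}^2 .
\end{gather*}
Let $\Lambda$ be the set of all $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\CC^3$ such that
\[
\lambda_1=0\text{ if }\chi_1^{18}\neq\eps,\qquad
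\lambda_2=0\text{ if }\chi_2^{3}\neq\eps,\qquad
\lambda_3=0\text{ if }\chi_1^{18}\chi_2^{18}\neq\eps.
\]
For $\lambda\in\Lambda$, let $\mL(\lambda)$ be the quotient of $\mT$ by the relations
\begin{gather}
\notag p_1=p_2=0,\qquad x_1^{18}=\lambda_1(1-g_1^{18}),\qquad x_2^3=\lambda_2(1-g_2^3),\\
\label{eq:last} x_{12}^{18}=\lambda_3(1-g_1^{18}g_2^{18})+\kappa\,(1-g_1^{18})g_2^{18},
\qquad \kappa=(1-\zeta^7)^{18}\lambda_1\lambda_2^6.
\end{gather}

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item[(a)] For each $\lambda\in\Lambda$, the algebra $\mL(\lambda)$ is a quotient Hopf algebra of $\mT$ and a cocycle deformation of $\cH$.
\item[(b)] Each $\mL(\lambda)$ is a lifting of $\B(V)$ over $\Gamma$.
\item[(c)] Every lifting of $\B(V)$ over $\Gamma$ is isomorphic to some $\mL(\lambda)$.
\end{enumerate}
\end{Thm}

This is \cite[Theorem 5.20]{A+}, except that the summand with $\kappa$ is absent there. That summand is zero, or is absorbed by $\lambda_3$, if $\lambda_1\lambda_2=0$, if $g_1^{18}=1$, or if $g_2^{18}=1$. In every other case the statement without it is false, see Subsection \ref{subsec:compare}.

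\subsection{The background}
The proof in \cite{A+} constructs cleft objects along a chain of four quotients by means of G\"unther's theorems \cite{Gu}. This requires freeness and coflatness results for braided Hopf algebras, a careful choice of sections, and the computation of Schauenburg's left Hopf algebra \cite{S} at each stage. Three assertions about the element $x_{12}^{18}$, of degree 36, are then left to GAP: its centrality and the formulas for its two coactions.

The strategy was refined in \cite{AAG}. Angiono and Garc\'ia Iglesias \cite{AG} used it to show that all liftings of finite-dimensional Nichols algebras of diagonal type are cocycle deformations. Their proof rests on the machinery of \cite{A+}, and it describes the deformed relations recursively. We use no result from these three papers.

\subsection{The strategy}
We deform each relation with two parameters, as in $x_2^3=\mu_2-\lambda_2g_2^3$. The resulting algebras include the liftings ($\mu=\lambda$) and the Galois objects ($\lambda=0$), and the antipode of $\mT$ inverts all the Galois maps at once. This is the point of view of Bichon's Hopf-Galois systems and cogroupoids \cite{B1,B2}; it is also close to Masuoka's conjugate Hopf ideals \cite{Ma}. In this language the recursive step of \cite{A+} follows from coassociativity.

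To handle $x_{12}^{18}$ we invert $x_1$ and write $x_{12}$ as a sum of three $q$-commuting elements, so that the quantum binomial formula applies. Localizing to obtain $q$-commuting variables is a familiar device for quantum algebras, see \cite{C}. We keep from \cite{A+} the formula that defines a deformed relation and the use of a quantum plane to see that an algebra is nonzero. The proof of (c) is the usual argument of the Lifting Method \cite{AS}.

Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:systems} contains the recursive step, for an arbitrary Hopf algebra. In Section \ref{sec:shape} we find the deformation of $x_{12}^{18}$, and in Section \ref{sec:liftings} we prove Theorem \ref{thm:main}.

\section{Conventions and preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $\Ss$ for the antipode of a Hopf algebra $L$ and $L_{[n]}$ for its coradical filtration. If $h$ is group-like, then $\mP_h(L)=\{u:\Delta(u)=u\ot1+h\ot u\}$. Two-sided ideals are denoted by $\langle\ \rangle$. We set
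\[
q=-\zeta,\qquad \omega=\zeta^3,\qquad z=x_{12}^{18},\qquad g=g_1^{18}g_2^{18},\qquad t=(1-q^{-2})\,x_1g_2.
\]
Then $q$ has order $18$, $q^6-q^3+1=0$, $\omega=-q^3=q^{12}$ and $q_{12}q_{21}=q^{-2}$. In $\mT$,
\begin{equation}\label{eq:Dx12}
\Delta(x_{12})=x_{12}\ot1+t\ot x_2+g_1g_2\ot x_{12}.
\end{equation}
Evaluating characters at $g_1$ and $g_2$, we see that for $\lambda\in\Lambda$
\begin{equation}\label{eq:q12}
\lambda_2\neq0\ \Longrightarrow\ q_{12}^3=q_{21}^9=1,\qquad\qquad
\lambda\neq0\ \Longrightarrow\ q_{12}^{18}=q_{21}^{18}=1.
\end{equation}

Let $u,v$ be elements of an algebra. The quantum binomial formula gives
\begin{equation}\label{eq:binom}
vu=q^kuv,\quad \gcd(k,18)=1\quad\Longrightarrow\quad (u+v)^{18}=u^{18}+v^{18}.
\end{equation}
Let $\ell_u$ and $\rho_u$ be left and right multiplication by $u$. For $c\in\CC$ and $J\subseteq\Z/18$,
\begin{equation}\label{eq:ad}
\prod_{j\in J}(\ell_u-cq^j\rho_u)\,v=0\quad\Longrightarrow\quad u^{18}v=c^{18}vu^{18},
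\end{equation}
because the product divides $\ell_u^{18}-c^{18}\rho_u^{18}$. In particular, $p_1=0$ implies
\begin{equation}\label{eq:normal}
x_1^{18}x_2=q_{12}^{18}\,x_2x_1^{18}.
\end{equation}

\subsection{Galois objects and skew-primitive elements}
A nonzero right $K$-comodule algebra $A$ is a \emph{Galois object} if the map $A\ot A\to A\ot K$, $a\ot b\mapsto ab_{(0)}\ot b_{(1)}$, is bijective. A coinvariant element $b$ then satisfies $1\ot b=b\ot1$, so it is a scalar. A \emph{biGalois object} is a bicomodule algebra that is Galois on both sides. We quote two standard theorems.
\begin{enumerate}
\item[(S)] If $\dim K<\infty$ and there is an $(L,K)$-biGalois object, then $L$ is a cocycle deformation of $K$; in particular $L\simeq K$ as coalgebras \cite[Theorem 3.9 and Corollary 5.9]{S}.
\item[(TW)] If $L$ is a lifting of $\B(V)$ over $\Gamma$ and $h\in\Gamma$, then the projection $L_{[1]}\to L_{[1]}/L_{[0]}$ maps $\mP_h(L)$ onto $V_h$, with kernel $\CC(1-h)$. This is the Taft-Wilson theorem \cite[Theorem 5.4.1]{Mo}.
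\end{enumerate}

\subsection{The Nichols algebra}
As in \cite{A+}, we start from Angiono's presentation of $\B(V)$, and from the fact that its last relation is not redundant.
\begin{enumerate}
\item[(N1)] $\B(V)=T(V)/\langle p_1,p_2,x_2^3,x_1^{18},z\rangle$, and $\dim\B(V)<\infty$; see \cite[Example 2.5]{An1} and \cite[Theorem 3.1]{An2}.
\item[(N2)] $z\neq0$ in $\Bt:=T(V)/\langle p_1,p_2,x_2^3\rangle$; see \cite[Theorem 3.6]{An3}.
\end{enumerate}
These algebras are $\N_0^2$-graded by the degrees in $x_1$ and $x_2$.

\begin{lema}\label{lem:prim}
The elements $p_1,p_2,x_2^3,x_1^{18}$ are primitive in $T(V)$. The element $z$ is primitive in $\Bt$, and it is not nilpotent in $\Bt/\langle x_1^{18}\rangle$.
\end{lema}

\begin{proof}
The defining ideal of $\B(V)$ is a graded coideal, so its homogeneous elements of minimal degree, for the componentwise order, are primitive. By (N1), this applies to the degrees $(3,1)$, $(2,2)$, $(0,3)$ and $(18,0)$.

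Let $I$ be the kernel of $\Bt\to\B(V)$. The reduced coproduct of $z$ lies in the sum of the spaces $I_d\ot\Bt_{d'}$ and $\Bt_{d'}\ot I_d$, where $d+d'=(18,18)$ and $d,d'\neq0$. By \eqref{eq:normal}, $I_d=x_1^{18}\Bt_{d-(18,0)}$. This vanishes unless $d=(18,j)$ with $j\le2$, and in that case $\Bt_{d'}=\CC x_2^{18-j}=0$. Hence $z$ is primitive.

For the same reason $\langle x_1^{18}\rangle$ is zero in degree $(18,18)$, so $z\neq0$ in $\Bt/\langle x_1^{18}\rangle$ by (N2). The braiding fixes $z\ot z$, so $nz^{n-1}\ot z$ is a homogeneous component of the coproduct of $z^n$. By induction, $z^n\neq0$ for all $n$.
\end{proof}

\section{Hopf Galois objects from systems of quotients}\label{sec:systems}

In this section $\mT$ is any Hopf algebra and $\Lambda$ is any set with a base point $0$.

\begin{Def}
A \emph{system} is a family $(A_{\mu\lambda})_{\mu,\lambda\in\Lambda}$ of quotient algebras of $\mT$, possibly zero, such that the structure maps of $\mT$ induce maps
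\[
\Delta:A_{\mu\lambda}\to A_{\mu\nu}\ot A_{\nu\lambda},\qquad
\eps:A_{\lambda\lambda}\to\CC,\qquad
\Ss:A_{\mu\lambda}\to A_{\lambda\mu}
\]
for all $\mu,\nu,\lambda$. It is \emph{connected} if every $A_{\mu\lambda}$ is nonzero.
\end{Def}

Each $A_{\lambda\lambda}$ is a quotient Hopf algebra of $\mT$. As the three maps preserve $1$, the condition $A_{\mu\lambda}\neq0$ is an equivalence relation on $\Lambda$. A system is a particular kind of cogroupoid, and part (a) below is a case of \cite[Proposition 2.8]{B2}.

\begin{lema}\label{lem:galois}
Let $(A_{\mu\lambda})$ be a connected system.
\begin{enumerate}
\item[(a)] $A_{\mu\nu}$ is an $(A_{\mu\mu},A_{\nu\nu})$-biGalois object.
\item[(b)] If $Q$ is a nonzero quotient algebra of $A_{\mu\nu}$, then the algebra map $A_{\mu\lambda}\to Q\ot A_{\nu\lambda}$ induced by $\Delta$ is injective.
\end{enumerate}
\end{lema}

\begin{proof}
The maps $a\ot b\mapsto ab_{(1)}\ot b_{(2)}$ and $a\ot b\mapsto a\Ss(b_{(1)})\ot b_{(2)}$ are mutually inverse on $\mT\ot\mT$. They descend to mutually inverse maps between $Q\ot A_{\mu\lambda}$ and $Q\ot A_{\nu\lambda}$. Restricting the first one to $1\ot A_{\mu\lambda}$ gives (b). For $Q=A_{\mu\nu}$ and $\lambda=\nu$ it is the right Galois map. The left side is symmetric.
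\end{proof}

We now add relations to a system. Let $e=(e_{ij})$ be an $n\times n$ matrix over $\mT$ with $\Delta(e_{ij})=\sum_ke_{ik}\ot e_{kj}$ and $\eps(e_{ij})=\delta_{ij}$. For a column $r=(r_j)$, let $e\ot r$ be the column with entries $\sum_je_{ij}\ot r_j$. In our application $e$ is diagonal. Formula \eqref{eq:def-r} below corresponds to \cite[Corollary 5.12]{A+}; compare \cite[Lemma 11]{Gu}.

\begin{Thm}\label{thm:step}
Let $(A_{\mu\lambda})$ be a connected system. Let $r_\mu\in(A_{\mu0})^n$, $\mu\in\Lambda$, be columns such that $\Delta(r_\mu)=r_\mu\ot1+e\ot r_0$ in $A_{\mu0}\ot A_{00}$. Then there are unique columns $r_{\mu\lambda}\in(A_{\mu\lambda})^n$ with
\begin{equation}\label{eq:def-r}
\Delta(r_\mu)=r_{\mu\lambda}\ot1+e\ot r_\lambda\qquad\text{in }A_{\mu\lambda}\ot A_{\lambda0}.
\end{equation}
They satisfy
\begin{equation}\label{eq:prim-r}
\Delta(r_{\mu\lambda})=r_{\mu\nu}\ot1+e\ot r_{\nu\lambda}\qquad\text{in }A_{\mu\nu}\ot A_{\nu\lambda},
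\end{equation}
and the quotients of the $A_{\mu\lambda}$ by the entries of the $r_{\mu\lambda}$ form a system.
\end{Thm}

\begin{proof}
Set $d=\Delta(r_\mu)-e\ot r_\lambda$, a column over $A_{\mu\lambda}\ot A_{\lambda0}$. By coassociativity, in $A_{\mu\lambda}\ot A_{\lambda0}\ot A_{00}$ we have
\[
(\id\ot\Delta)(d)=\Delta(r_\mu)\ot1+e\ot e\ot r_0-e\ot(r_\lambda\ot1+e\ot r_0)=d\ot1.
\]
The coinvariants of $A_{\lambda0}$ are scalars by Lemma \ref{lem:galois}, so $d=r_{\mu\lambda}\ot1$ for a unique $r_{\mu\lambda}$. Computing the iterated coproduct of $r_\mu$ in $A_{\mu\nu}\ot A_{\nu\lambda}\ot A_{\lambda0}$ in both ways gives
\[
\Delta(r_{\mu\lambda})\ot1+e\ot e\ot r_\lambda=r_{\mu\nu}\ot1\ot1+e\ot r_{\nu\lambda}\ot1+e\ot e\ot r_\lambda,
\]
which is \eqref{eq:prim-r}. Applying $\eps\ot\eps$ to \eqref{eq:prim-r} with $\mu=\nu=\lambda$ yields $\eps(r_{\lambda\lambda})=0$. The antipode axiom, applied to \eqref{eq:prim-r} with $\mu=\lambda$, then yields $\Ss(r_{\lambda\nu})=-\Ss(e)\,r_{\nu\lambda}$. So $\Delta$, $\eps$ and $\Ss$ pass to the quotients.
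\end{proof}

\section{The shape of the last relation}\label{sec:shape}

We return to the setting of the Introduction.

\subsection{The first three relations}
By Lemma \ref{lem:prim}, Theorem \ref{thm:step} applies to the constant system $A_{\mu\lambda}=\mT$ and the columns $r_\mu=(p_1,\,p_2,\,x_2^3-\mu_2)$. It gives the system
\[
U_{\mu\lambda}=\mT/\langle p_1,\ p_2,\ x_2^3-\mu_2+\lambda_2g_2^3\rangle,\qquad \mu,\lambda\in\Lambda,
\]
with $U_{00}=\Bt\#\CC\Gamma$. Since $p_1,p_2\in\langle x_{12}\rangle$, the algebra $U_{\mu0}$ maps onto
\[
Q_\mu=\mT/\langle x_{12},\ x_2^3-\mu_2\rangle\qquad\text{and}\qquad R_\mu=Q_\mu/\langle x_1\rangle.
\]
Here $\mT/\langle x_{12}\rangle$ is the smash product of a quantum plane with $\CC\Gamma$. If $\mu_2\neq0$, then $x_2^3$ is central in it, by \eqref{eq:q12} and $\chi_2^3=\eps$. So in all cases $Q_\mu$ has the basis $x_1^ix_2^jh$, with $i\ge0$, $0\le j\le2$, $h\in\Gamma$, and $R_\mu$ has the basis $x_2^jh$. In particular, $(U_{\mu\lambda})$ is connected.

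By Lemma \ref{lem:galois} (b), $U_{\mu\lambda}$ embeds in $Q_\mu\ot U_{0\lambda}$, with $x_1\mapsto x_1\ot1+g_1\ot x_1$. For the grading of $Q_\mu$ by the degree in $x_1$, the leading term of this element is $x_1\ot1$, which is not a zero divisor. Hence $x_1$ is not a zero divisor in $U_{\mu\lambda}$. As $x_1^{18}$ is normal by \eqref{eq:normal}, the algebra $U_{\mu\lambda}$ embeds in its localization $U_{\mu\lambda}[x_1^{-1}]$.

\subsection{The eighteenth power}
The next lemma contains the only real computation in the paper.

\begin{lema}\label{lem:key}
In $U_{\mu\lambda}$, the element $(x_{12}+st)^{18}-(s^3-\lambda_2)^6\,t^{18}$ does not depend on $s\in\CC$. If $q_{12}^{18}=1$, then it commutes with $x_1$ and $x_2$.
\end{lema}

\begin{proof}
We work in $U_{\mu\lambda}[x_1^{-1}]$ and set $x=x_2+sg_2$. Consider the map $\mT\to U_{\mu\lambda}\ot\mT/\langle x_1\rangle$ induced by $\Delta$. It sends $x_1$ to $x_1\ot1$ and $x_2$ to $x_2\ot1+g_2\ot x_2$. Apply it to the primitive elements $p_1,p_2,x_2^3$ of $T(V)$, and replace $x_2$ by $s$ in the second factor. We obtain
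\begin{equation}\label{eq:shift}
p_1(x_1,x)=p_2(x_1,x)=0,\qquad x^3=\mu_2+(s^3-\lambda_2)g_2^3.
\end{equation}

\smallskip
\emph{Step 1: eigenvectors for $x_1$.}
The relation $p_1(x_1,x)=0$ says that
\[
x=u_0+u_1+u_2,\qquad\text{where}\quad x_1u_jx_1^{-1}=q_{12}q^j\,u_j.
\]
Since $x_1g_2x_1^{-1}=q_{12}q^2g_2$, the element $u_1$ does not depend on $s$. Also
\begin{equation}\label{eq:y}
y:=x_{12}+st=x_1x-q_{12}xx_1=q_{12}(q-1)u_1x_1+q_{12}(q^2-1)u_2x_1.
\end{equation}
We split the other two relations in \eqref{eq:shift} into eigenvectors for conjugation by $x_1$. This amounts to collecting the monomials in the $u_j$ by their \emph{weight}, the sum of the indices. Put
\[
W=u_2u_0-\omega u_0u_2,\qquad C=u_2u_1-\omega u_1u_2.
\]
The parts of weight $2$ of $yx-q_{12}\omega xy$ and of $y^2$ are, respectively,
\[
q_{12}^2\big((q^2-1)W+(q-1)(q-\omega)u_1^2\big)x_1
\qquad\text{and}\qquad q_{12}^3\,q(q-1)^2u_1^2x_1^2.
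\]
As $\zeta^7(1+\zeta)^{-1}=q^{-2}(1-q)^{-1}$, the part of weight $2$ of $p_2(x_1,x)$ is
\[
q_{12}^4\,q(q-1)\Big((q^2-1)W+\big((q-1)(q-\omega)+q^{-2}\big)u_1^2\Big)x_1^2.
\]
Now $(q-1)(q-\omega)+q^{-2}=q^2-q^3$, because $\omega=-q^3$ and $q^6-q^3+1=0$. Therefore
\begin{equation}\label{eq:W}
W=b\,u_1^2,\qquad b=q^2(1+q)^{-1}.
\end{equation}
In the formula for $x^3$, the term $\mu_2$ has weight $0$ by \eqref{eq:q12}, and $g_2^3$ has weight $6$. Using $1+\omega+\omega^2=0$, the parts of weights $6$, $5$ and $4$ read
\begin{gather}
\label{eq:65} u_2^3=(s^3-\lambda_2)g_2^3,\qquad u_2C=\omega^2Cu_2,\\
\notag (Cu_1-\omega^2u_1C)+(u_2W-\omega^2Wu_2)=0.
\end{gather}
By \eqref{eq:W}, the last parenthesis equals $b(Cu_1+\omega u_1C)$. Since $\omega^2-\omega b=q^5(1+b)$ and $1+b\neq0$, we get
\begin{equation}\label{eq:4}
Cu_1=q^5u_1C.
\end{equation}

\smallskip
\emph{Step 2: eigenvectors for $u_2$.}
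Assume that $s^3\neq\lambda_2$, so that $u_2$ is invertible. Put $v=(\omega^2-\omega)^{-1}Cu_2^{-1}$ and $w=u_1-v$. By \eqref{eq:65} and the definition of $C$,
\[
u_2v=\omega^2vu_2,\qquad u_2w=\omega wu_2.
\]
So \eqref{eq:4} becomes $\omega vw+\omega^2v^2=q^5(wv+v^2)$. The part of this equality that commutes with $u_2$ gives $vw=q^{11}wv$. By \eqref{eq:y}, $y=Y_1+Y_2+Y_3$, where
\[
Y_1=q_{12}(q-1)wx_1,\qquad Y_2=q_{12}(q-1)vx_1,\qquad Y_3=(1-q^{-2})x_1u_2.
\]
Conjugation by $x_1$ multiplies both $v$ and $w$ by $q_{12}q$. It follows that
\[
Y_2Y_1=q^{11}Y_1Y_2,\qquad Y_3Y_1=q^{11}Y_1Y_3,\qquad Y_3Y_2=q^5Y_2Y_3.
\]
Three applications of \eqref{eq:binom} give
\[
y^{18}=Y_1^{18}+(Y_2+Y_3)^{18}=Y_1^{18}+Y_2^{18}+Y_3^{18}=(Y_1+Y_2)^{18}+Y_3^{18}.
\]
The elements $u_2$ and $g_2$ obey the same commutation rule with $x_1$, so \eqref{eq:65} implies $Y_3^3=(s^3-\lambda_2)t^3$. Thus
\begin{equation}\label{eq:P}
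(x_{12}+st)^{18}-(s^3-\lambda_2)^6t^{18}=\big(q_{12}(q-1)u_1x_1\big)^{18}.
\end{equation}
The left side is polynomial in $s$ and the right side is constant, so \eqref{eq:P} holds for all $s$.

\smallskip
\emph{Step 3: commutation.}
Take $s=0$. By \eqref{eq:4} and \eqref{eq:ad}, $u_1^{18}$ commutes with $u_2$. Reversing all products and exchanging $u_0$ with $u_2$ preserves \eqref{eq:W} and exchanges the parts of weights $4$ and $2$ of $x^3$. So the same argument shows that $u_1^{18}$ commutes with $u_0$, hence with $x_2$. The element \eqref{eq:P} is a scalar multiple of $u_1^{18}x_1^{18}$, and if $q_{12}^{18}=1$, then both factors commute with $x_1$ and $x_2$.
\end{proof}

\begin{prop}\label{prop:z}
In $U_{\mu\lambda}\ot U_{\lambda0}$ we have
\begin{equation}\label{eq:Dz}
\Delta(z)=(z-\lambda_2^6t^{18})\ot1+g\ot z.
\end{equation}
Moreover, $z-\lambda_2^6t^{18}\in\mP_g(U_{\lambda\lambda})$.
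\end{prop}

\begin{proof}
First let $\lambda=0$. The embedding $\iota:U_{\mu0}\to R_\mu\ot U_{00}$ of Lemma \ref{lem:galois} (b) sends $z$ to $g\ot z$, by \eqref{eq:Dx12}. As $z\in\mP_g(U_{00})$ by Lemma \ref{lem:prim},
\[
(\iota\ot\id)\Delta(z)=(\id\ot\Delta)(g\ot z)=(\iota\ot\id)(z\ot1+g\ot z).
\]
This proves \eqref{eq:Dz} for $\lambda=0$.

For general $\lambda$, Theorem \ref{thm:step} now provides $z_{\mu\lambda}\in U_{\mu\lambda}$ with $\Delta(z)=z_{\mu\lambda}\ot1+g\ot z$, and $z_{\lambda\lambda}\in\mP_g(U_{\lambda\lambda})$. Projecting the second factor onto $R_\lambda$, we get
\[
z_{\mu\lambda}\ot1=(x_{12}\ot1+t\ot x_2)^{18}\qquad\text{in }U_{\mu\lambda}\ot\CC[x_2]/\langle x_2^3-\lambda_2\rangle.
\]
Replace $x_2$ in the second factor by a cube root $s$ of $\lambda_2$. Then $z_{\mu\lambda}=(x_{12}+st)^{18}$, which equals $z-\lambda_2^6t^{18}$ by Lemma \ref{lem:key}.
\end{proof}

\section{The liftings as cocycle deformations}\label{sec:liftings}

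\subsection{The Galois objects}
By Lemma \ref{lem:prim} and Proposition \ref{prop:z}, Theorem \ref{thm:step} applies to $(U_{\mu\lambda})$ and the columns $r_\mu=(x_1^{18}-\mu_1,\ z-\mu_3)$. It gives the system
\[
\cA_{\mu\lambda}=U_{\mu\lambda}/\langle x_1^{18}-\mu_1+\lambda_1g_1^{18},\ \ z-\lambda_2^6t^{18}-\mu_3+\lambda_3g\rangle.
\]
We have $(x_1g_2)^{18}=q_{21}^{9\cdot17}x_1^{18}g_2^{18}$, so \eqref{eq:q12} shows that
\begin{equation}\label{eq:t18}
\lambda_2^6t^{18}=(1-\zeta^7)^{18}\lambda_2^6\,x_1^{18}g_2^{18}.
\end{equation}
Hence $\cA_{\lambda\lambda}=\mL(\lambda)$. Also $\cA_{00}=\cH$, by (N1).

\begin{prop}\label{prop:connected}
The system $(\cA_{\mu\lambda})$ is connected.
\end{prop}

\begin{proof}
Given $\lambda\in\Lambda$, put $\nu=(0,0,\lambda_3)$. It is enough to see that $\cA_{\lambda\nu}\neq0$ and $\cA_{\nu0}\neq0$.

Let $M=T(V)/\langle x_{12},\,x_1^{18}-\lambda_1,\,x_2^3-\lambda_2\rangle$. By \eqref{eq:q12}, each of $x_1^{18}$, $x_2^3$ is central in the quantum plane when its parameter is nonzero, so $\dim M=54$. The ideal is $\Gamma$-stable, so $M$ is a $\mT$-module, where $T(V)$ acts by left multiplication and $\Gamma$ by automorphisms. The elements $p_1$, $p_2$, $z$ act as zero. If $\lambda_3\neq0$, then $g$ acts as the identity by \eqref{eq:q12}, so $z-\lambda_3(1-g)$ always acts as zero. Thus $M$ is a nonzero $\cA_{\lambda\nu}$-module.

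For $\cA_{\nu0}$ we may assume $\lambda_3\neq0$. We have $\cA_{\nu0}=E/\langle z-\lambda_3\rangle$, where $E=U_{00}/\langle x_1^{18}\rangle$ is $\N_0$-graded. The element $z$ is central in $E$, by Lemma \ref{lem:key} and because $\chi_1^{18}\chi_2^{18}=\eps$. If $\cA_{\nu0}=0$, then $z-\lambda_3$ is invertible in $E$. Comparing degrees, its inverse has the homogeneous components $-\lambda_3^{-n-1}z^n$, $n\ge0$. Then $z$ is nilpotent, which contradicts Lemma \ref{lem:prim}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Proposition \ref{prop:connected} and Lemma \ref{lem:galois}, $\cA_{\lambda0}$ is a biGalois object for the Hopf algebras $\cA_{\lambda\lambda}=\mL(\lambda)$ and $\cA_{00}=\cH$. Now apply (S).

\smallskip
(b) Let $F_n\subseteq\mL(\lambda)$ be the image of $\bigoplus_{m\le n}T^m(V)\#\CC\Gamma$. The leading terms of the relations of $\mL(\lambda)$ are the relations of $\cH$. So there is a surjection of graded Hopf algebras $\cH\to\gr_F\mL(\lambda)$, and it is bijective because the dimensions agree by (a). Since $F$ is a coalgebra filtration with $F_0=\CC\Gamma$, induction gives $F_n\subseteq\mL(\lambda)_{[n]}$. Both spaces have dimension $\dim\cH_{[n]}$, as $\mL(\lambda)\simeq\cH$ as coalgebras. Hence $F$ is the coradical filtration.

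\smallskip
(c) Let $L$ be a lifting. For central $h\in\Gamma$, the map in (TW) commutes with conjugation by $\Gamma$. By Maschke's theorem, $x_i$ lifts to an element of $\mP_{g_i}(L)$ on which $\Gamma$ acts by $\chi_i$. These lifts define a Hopf algebra map $\phi:\mT\to L$, which is onto because $V$ and $\Gamma$ generate $\gr L$.

Let $h=g_1^mg_2^n$ and $\chi=\chi_1^m\chi_2^n$, with $\chi(h)\notin\{q_{11},q_{22}\}=\{q,q^{12}\}$. Then $V_h^\chi=0$. By (TW), every element of $\mP_h(L)$ on which $\Gamma$ acts by $\chi$ has the form $c(1-h)$, and we may take $c=0$ if $\chi\neq\eps$. For
\[
(m,n)=(3,1),\ (2,2),\ (18,0),\ (0,3),\ (18,18)
\]
we have $\chi(h)=q^{15},\,q^8,\,1,\,1,\,1$, so this applies in all five cases.

By Lemma \ref{lem:prim} and the first four cases, $\phi$ annihilates $p_1$, $p_2$, $x_1^{18}-\lambda_1(1-g_1^{18})$ and $x_2^3-\lambda_2(1-g_2^3)$, for some $\lambda'=(\lambda_1,\lambda_2,0)\in\Lambda$. So $\phi$ factors through $U_{\lambda'\lambda'}$, and $\phi(z-\lambda_2^6t^{18})\in\mP_g(L)$ by Proposition \ref{prop:z}. The group acts on this element by $\chi_1^{18}\chi_2^{18}$, since $\chi_2^{18}=\eps$ when $\lambda_2\neq0$. By the fifth case it equals $\lambda_3(1-g)$, with $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\Lambda$. Thus $\phi$ induces a surjection $\mL(\lambda)\to L$. Both sides have dimension $\dim\cH$, so it is an isomorphism.
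\end{proof}

\subsection{The extra term}\label{subsec:compare}
Let $\mL'(\lambda)$ be defined as $\mL(\lambda)$, but with $\kappa$ replaced by $0$ in \eqref{eq:last}. These are the algebras in \cite[Theorem 5.20]{A+}. If $\lambda_1\lambda_2=0$ or $g_1^{18}=1$, then $\mL'(\lambda)=\mL(\lambda)$. If $g_2^{18}=1$, then $\mL'(\lambda)=\mL(\lambda_1,\lambda_2,\lambda_3-\kappa)$, and this triple lies in $\Lambda$ because $\kappa\neq0$ forces $\chi_1^{18}\chi_2^{18}=\eps$. In these cases Theorem \ref{thm:main} gives the original statement. In the remaining case the extra term cannot be omitted.

\begin{prop}
Assume that $\lambda_1\lambda_2\neq0$, $g_1^{18}\neq1$ and $g_2^{18}\neq1$. Then $\mL'(\lambda)$ is not a quotient Hopf algebra of $\mT$ of dimension $\dim\cH$.
\end{prop}

\begin{proof}
Suppose that it is. Then $\CC\Gamma$ embeds in $\mL'(\lambda)$, by the filtration argument in (b). By Proposition \ref{prop:z} and \eqref{eq:t18}, the element
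\[
z-\lambda_2^6t^{18}=\lambda_3(1-g)-\kappa\,(g_2^{18}-g)
\]
lies in $\mP_g(\CC\Gamma)=\CC(1-g)$. This is impossible, as $\kappa\neq0$ and $g_2^{18}\notin\{1,g\}$.
\end{proof}

\begin{Rem}
This case occurs: take $\Gamma=\Z/36\times\Z/36$ with generators $g_1,g_2$, and $q_{12}=1$, $q_{21}=\zeta^7$, $\lambda_1=\lambda_2=1$. The discrepancy lies in the formula for the left coaction in the proof of \cite[Theorem 5.20 (a)]{A+}, which is \eqref{eq:Dz} without the term $\lambda_2^6t^{18}$. The Galois objects found there are our $\cA_{\lambda0}$ and are not affected, nor is the conclusion that every lifting is a cocycle deformation.
\end{Rem}

\begin{thebibliography}{AAG}

\bibitem[A+]{A+} {\sc Andruskiewitsch, N., Angiono, I., Garc\'ia Iglesias, A., Masuoka, A., Vay, C.}, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra \textbf{218}, 684--703, (2014). We refer to the text of \texttt{arXiv:1212.5279}.

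\bibitem[AAG]{AAG} {\sc Andruskiewitsch, N., Angiono, I., Garc\'ia Iglesias, A.}, \emph{Liftings of Nichols algebras of diagonal type I. Cartan type A}, Int. Math. Res. Not. IMRN, 2793--2884, (2017).

\bibitem[AS]{AS} {\sc Andruskiewitsch, N., Schneider, H.-J.}, \emph{Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$}, J. Algebra \textbf{209}, 658--691, (1998).

\bibitem[An1]{An1} {\sc Angiono, I.}, \emph{Nichols algebras of unidentified diagonal type}, Comm. Algebra \textbf{41}, 4667--4693, (2013).

\bibitem[An2]{An2} \bysame, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. \textbf{683}, 189--251, (2013).

\bibitem[An3]{An3} \bysame, \emph{Distinguished pre-Nichols algebras}, Transform. Groups \textbf{21}, 1--33, (2016). Numbering as in \texttt{arXiv:1405.6681}.

\bibitem[AG]{AG} {\sc Angiono, I., Garc\'ia Iglesias, A.}, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. \textbf{25}, (2019). \texttt{arXiv:1605.03113}.

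\bibitem[B1]{B1} {\sc Bichon, J.}, \emph{Hopf-Galois systems}, J. Algebra \textbf{264}, 565--581, (2003).

\bibitem[B2]{B2} \bysame, \emph{Hopf-Galois objects and cogroupoids}, Rev. Un. Mat. Argentina \textbf{55}, 11--69, (2014). Numbering as in \texttt{arXiv:1006.3014}.

\bibitem[C]{C} {\sc Cauchon, G.}, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260}, 476--518, (2003).

\bibitem[Gu]{Gu} {\sc G\"unther, R.}, \emph{Crossed products for pointed Hopf algebras}, Comm. Algebra \textbf{27}, 4389--4410, (1999).

\bibitem[H]{H} {\sc Heckenberger, I.}, \emph{Classification of arithmetic root systems}, Adv. Math. \textbf{220}, 59--124, (2009).

\bibitem[Ma]{Ma} {\sc Masuoka, A.}, \emph{Defending the negated Kaplansky conjecture}, Proc. Amer. Math. Soc. \textbf{129}, 3185--3192, (2001).

\bibitem[Mo]{Mo} {\sc Montgomery, S.}, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, Amer. Math. Soc., (1993).

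\bibitem[S]{S} {\sc Schauenburg, P.}, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24}, 3797--3825, (1996).

\end{thebibliography}

\end{document}
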